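\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\fp}{(-\Delta_p)^s}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\PV}{\mathrm{PV}\!}
\DeclareMathOperator*{\osc}{osc}

\title[Nonlocal Bernstein estimates and Liouville theorems]{Bernstein estimates and Liouville theorems for the fractional $p$-Laplacian with gradient nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a nonlocal analogue of the Bernstein gradient estimate. For all $s\in(0,1)$, $p>1$ and $m>0$, viscosity solutions of $\fp u+|\nabla u|^m=0$ in $B_R$ satisfy
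\[
\|\nabla u\|_{L^\infty(B_{R/2})}^m\le C\int_{\Rn}\frac{|u(y)-u(0)|^{p-1}}{(R+|y|)^{n+sp}}\dd y,\qquad C=C(n,s,p,m).
\]
Hence every entire solution is constant, with no assumption on its sign or growth. For general coercive Hamiltonians we determine exactly when this Liouville property holds. For nonnegative solutions of $\fp u=u^q|\nabla u|^m$ we prove a Harnack inequality and a gradient bound that contain no tail term, and we show that all entire ones are constant for every $q\ge0$ and $m>0$. For the Laplacian, both Liouville theorems fail in part of this range of exponents.
\end{abstract}

\maketitle

\section{Introduction}

This article is concerned with pointwise gradient bounds and Liouville properties for
\begin{equation}\label{main}
\fp u+H(x,\nabla u)=f\quad\text{in }B_R,
\end{equation}
and for the companion equation
\begin{equation}\label{prod}
\fp u=u^q|\nabla u|^m .
\end{equation}
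Here
\[
\fp u(x)=\PV\int_{\Rn}J_p\big(u(x)-u(x+z)\big)\frac{\dd z}{|z|^{n+sp}},\qquad J_p(t)=|t|^{p-2}t .
\]
We take $n\ge2$, $s\in(0,1)$, $p>1$, $m>0$ and $q\ge0$. No relation among these numbers is assumed unless it is stated. We write
\[
\sigma=sp-p+1,\qquad \gamma=\min\Big\{1,\frac{sp}{p-1}\Big\}.
\]
The Hamiltonian $H\in C(B_R\times\Rn)$ is subject to two conditions, with constants $\theta>0$, $\kappa\ge0$, $\Lambda\ge1$ and $\alpha\in(0,1]$.
\begin{itemize}
\item[(H1)] For all $x\in B_R$ and $\xi\in\Rn$,
\[
\theta|\xi|^m-\kappa\le H(x,\xi)\le\Lambda\theta|\xi|^m+\kappa .
\]
\item[(H2)] For all $x,y\in B_R$, $\xi\neq0$ and $|\xi-\zeta|\le|\xi|/2$,
\[
|H(x,\xi)-H(y,\zeta)|\le\Lambda\Big(\frac{|x-y|}{R}+\frac{|\xi-\zeta|}{|\xi|}\Big)^{\alpha}\big(\theta|\xi|^m+\kappa\big).
\]
\end{itemize}
The model case is $H=\theta|\xi|^m$, for which $\kappa=0$. The coercive Hamiltonians considered by Biswas, Sen and Topp \cite{BST26} satisfy (H1)--(H2) with some $\kappa>0$.

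All equations and inequalities are meant in the viscosity sense (Definition~\ref{D2.1}). In particular, solutions are continuous where the equation holds, and they belong to the tail space $L^{p-1}_{sp}(\Rn)$, without which the operator is not defined. Membership in this space means that
\[
\cT(u;x,r):=\Big(r^{sp}\int_{\Rn}\frac{|u(y)|^{p-1}}{(r+|y-x|)^{n+sp}}\dd y\Big)^{\frac1{p-1}}
\]
is finite. Our first main result is the Bernstein estimate.

\begin{thm}\label{T1}
Assume {\rm(H1)--(H2)}, and let $f\in C(B_R)$ with $|f|\le\kappa$. If $sp=p-1$, assume also that $R^\alpha[f]_{C^{0,\alpha}(B_R)}\le\kappa$. Then every solution $u$ of \eqref{main} satisfies
\begin{equation}\label{bern}
\theta\,\|\nabla u\|^m_{L^\infty(B_{R/2})}\le C\Big(\kappa+\int_{\Rn}\frac{|u(y)-c|^{p-1}}{(R+|y|)^{n+sp}}\dd y\Big)\qquad\text{for all }c\in\R,
\end{equation}
where $C$ depends only on $n,s,p,m,\Lambda,\alpha$.
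\end{thm}

The finiteness of the left-hand side is part of the statement.

\begin{rem}
Both terms on the right of \eqref{bern} have the right size. Let $\sigma>0$ and $H=|\xi|^m$. The function $Lx_1$ solves \eqref{main} with $f=L^m$, and the integral tends to $0$ as $R\to\infty$. Now add to it $M\mathbf 1_{B_1(De_1)}$, where $M^{p-1}|B_1|=L^mD^{n+sp}$, and let $D\to\infty$. Then $f\to0$ uniformly in $B_R$, while the integral, with $c=0$, tends to $L^m+CL^{p-1}R^{-\sigma}$.
\end{rem}

When $m>p-1$, the part of the integral that lies in the domain of the equation can be absorbed. This gives bounds of the classical shape.

\begin{thm}\label{T2}
Assume {\rm(H1)--(H2)} with $\theta=1$ and $m>p-1$. Let $f$ be continuous and put $\beta=\frac{sp-p+1}{m-p+1}$.
\begin{itemize}
\item[(i)] Under the assumptions of Theorem~\ref{T1},
\[
\|\nabla u\|_{L^\infty(B_{R/2})}\le C\Big[R^{-\beta}+\kappa^{\frac1m}+\Big(\int_{|y|>\varrho}\frac{(u(y)-u(0))_+^{p-1}}{|y|^{n+sp}}\dd y\Big)^{\frac1m}\Big]
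\]
with $\varrho=R/2$. If $m>\frac{(p-1)(sp+1)}{p}$, this holds with $\varrho=R$.
\item[(ii)] Let $\sigma>0$, $m>\frac{(p-1)(n+sp)}{n+p-1}$, $H=H(\xi)$ and $|f|\le\kappa$. Then every solution in $\Rn\setminus\{0\}$ satisfies $|\nabla u(x)|\le C(|x|^{-\beta}+\kappa^{1/m})$ a.e.
\item[(iii)] Let $\sigma>0$, $H=H(\xi)$ and $|f(x)|\le K(1+|x|)^{\nu}$ with $0\le\nu<\frac{m\sigma}{p-1}$. Then every solution in $\Rn$ satisfies $|\nabla u(x)|\le C(1+|x|)^{\nu/m}$ a.e.
\end{itemize}
The constant $C$ depends only on $n,s,p,m,\Lambda,\alpha$, and in {\rm(iii)} also on $\kappa,K,\nu$.
\end{thm}

\begin{rem}\label{R1.2}
The rate in {\rm(ii)} is attained. The condition on $m$ there says that $|x|^{1-\beta}$ lies in the tail space. If $n\ne sp$ and $\beta-1\notin\{0,\frac{n-sp}{p-1}\}$, then by \cite[Theorem~1.1]{DPQ25} a nonzero multiple of $|x|^{1-\beta}$ solves $\fp u+|\nabla u|^m=0$ in $\Rn\setminus\{0\}$. We do not know whether the restriction on $m$ in the last assertion of {\rm(i)} is necessary.
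\end{rem}

For $s=1$ the exponent $\beta$ becomes $\frac1{m-p+1}$. The corresponding gradient bound was proved by the Bernstein method, by Lions \cite{Lions} for the Laplacian and by Bidaut-V\'eron, Garc\'ia-Huidobro and V\'eron \cite{BHV14} for the $p$-Laplacian. Viscosity versions of the method are in \cite{Bar91,CDLP}. Bounds of the type (ii) are the starting point for the study of isolated singularities, and bounds of the type (iii) are used in ergodic control.

For nonlocal Hamilton--Jacobi equations with $p=2$, H\"older and Lipschitz regularity is studied in \cite{BKLT,BLT17,BT24,CLLT26}. A Bernstein technique for integro-differential equations without superlinear gradient terms is developed in \cite{CDV22,RTW25}. For the fractional $p$-Laplacian without a gradient term, we refer to \cite{BT25,BS25} for Lipschitz estimates and to \cite{GJS25,GJ26,Zha26} for $C^{1,\alpha}$ estimates. The work closest to ours is \cite{BST26}. It proves that solutions of \eqref{main} with $m>1$ and Lipschitz $f$ are locally Lipschitz if $sp>p-2$ or $m>p-1$, with a constant whose dependence on the size of $u$ is not explicit. Both \cite{BST26} and \cite{BQT25} record the nonlocal Bernstein estimate as an open problem. To our knowledge, Theorems~\ref{T1} and~\ref{T2} are new even for the fractional Laplacian.

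We turn to Liouville properties. The integral in \eqref{bern} tends to zero as $R\to\infty$, by dominated convergence. So all entire solutions of $\fp u\pm|\nabla u|^m=0$ are constant. For general Hamiltonians there is an exact criterion.

\begin{thm}\label{T3}
Let $H=H(\xi)$ satisfy {\rm(H1)--(H2)}, and consider
\begin{equation}\label{entire}
\fp u+H(\nabla u)=0\quad\text{in }\Rn .
\end{equation}
If $sp\le p-1$, every solution is constant. If $sp>p-1$, every solution is constant if and only if $H(\xi)\ne0$ for all $\xi\ne0$.
\end{thm}

For nonnegative solutions of \eqref{prod}, the tail disappears from the estimates altogether.

\begin{thm}\label{T4}
Let $q\ge0$, $m>0$, and let $u\ge0$ in $\Rn$.
\begin{itemize}
\item[(i)] Suppose that, for some $\lambda>0$,
\begin{equation}\label{ineq}
\lambda u^q|\nabla u|^m\le\fp u\le\Lambda\lambda\,u^q|\nabla u|^m
\end{equation}
in $B_R$. Then $\sup_{B_{R/2}}u\le C\inf_{B_{R/2}}u$ with $C=C(n,s,p,q,m,\Lambda)$. If \eqref{ineq} holds in $\Rn$, then $u$ is constant.
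\item[(ii)] If $u$ solves \eqref{prod} in an open set $\Omega\neq\Rn$ and $d(x)={\rm dist}(x,\partial\Omega)$, then
\[
u^q|\nabla u|^m\le C\,u^{p-1}d^{-sp}\quad\text{a.e. in }\Omega,\qquad C=C(n,s,p,q,m).
\]
If $sp\ge p-1$, we also have $|\nabla u|\le Cu/d$.
\item[(iii)] If $\fp u+u^q|\nabla u|^m=0$ in $\Rn$, then $u$ is constant.
\end{itemize}
\end{thm}

The table lists the cases in which all entire solutions are shown to be constant.

\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|l|c|c|}
\hline
&\textbf{Equation}&\textbf{Solutions}&\textbf{Conditions}\\ \hline
(a)&$\fp u\pm|\nabla u|^m=0$&all&none\\ \hline
(b)&$\fp u+H(\nabla u)=0$&all&$sp\le p-1$, or $H\ne0$ in $\Rn\setminus\{0\}$\\ \hline
(c)&$\fp u\pm u^q|\nabla u|^m=0$&nonnegative&none\\ \hline
\end{tabular}
\end{center}
\medskip

For $m>1$, \emph{bounded} solutions of \eqref{entire} were shown to be constant in \cite[Theorem~1.4]{BST26}. Uniformly elliptic nonlocal operators had been treated in \cite{BQT25}, under boundedness or growth hypotheses. Nonnegative supersolutions are treated in \cite{BBS26}, below a Serrin-type exponent.

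The local picture is different. The theorems of \cite{Lions,BHV14} require $m>p-1$, and indeed $e^{x_1}$ solves $-\Delta u+|\nabla u|=0$. For $-\Delta u=u^q|\nabla u|^m$, Liouville theorems in various ranges are proved in \cite{BHV19,FPS20,BV21}. However, nonconstant positive entire solutions exist when $n\ge3$, $m<1$ and $q$ is large \cite{BHV19}. Theorem~\ref{T4} shows that the nonlocal equation has no critical curve of this kind. The local equation with absorption is studied in \cite{CC20}.

We close by describing the method. The difficulty is that scaling changes the coefficient of the gradient term, so every estimate has to be uniform in that coefficient. We achieve this by never estimating the gradient term through its growth. Instead, we compare its values at two points and bound one of them by the diffusion, using the equation. This is done twice.

In Proposition~\ref{P2.4}, a high and narrow peak is touched from above near its top and from below on its slope. The first contact forces the coefficient to be large, and then the second forbids a steep slope. This gives local boundedness and the Harnack inequality. Without a gradient term, such contact arguments are due to Caffarelli and Silvestre \cite{CS09,CS11}; see \cite{Lin16} for $p\ne2$, and \cite{DKP14} for the Harnack inequality for weak solutions.

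In Proposition~\ref{P3.1} we use the Ishii--Lions method \cite{IL90}, in the nonlocal form of \cite{BCI11,BT25,BST26}. The additional observation is that the subsolution inequality alone bounds the Hamiltonian at the contact point by the size of the diffusion, up to a logarithm. This plays the role of the substitution of the equation into $|D^2u|^2\ge(\Delta u)^2/n$ in the classical method; compare \cite{CDLP}. Coercivity and a choice of point in the spirit of \cite{PQS07} then lead to \eqref{bern}. The idea of reaching the Liouville property by rescaling an explicit local estimate is suggested in \cite{BST26}. Our constants are not uniform as $s\to1$.

Section~\ref{S2} introduces viscosity solutions and proves Theorem~\ref{T4}(i). Theorems~\ref{T1} and~\ref{T2} are proved in Section~\ref{S3}, and the remaining results in Section~\ref{S4}. The letters $c,C,C_1,\dots$ stand for positive constants that depend only on the parameters in the statement being proved. They never depend on $\theta$ or $\lambda$.

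\section{Viscosity solutions and proof of Theorem~\ref{T4}(i)}\label{S2}

We set
\[
\dd\mu=\frac{\dd z}{|z|^{n+sp}},\qquad \cI[D]w(x)=\PV\int_DJ_p\big(w(x)-w(x+z)\big)\dd\mu,
\]
and we fix the exponents
\[
\tau=\min\{1,p-1\},\qquad k=2+\frac{sp}{p-1}.
\]
We use the notion of solution of \cite{KKL19}, as in \cite{BST26}. A $C^2$ function $\varphi$ is \emph{admissible} at $x_0$ if $p>\frac2{2-s}$, or $\nabla\varphi(x_0)\ne0$, or $x_0$ is an isolated critical point and $\varphi$ lies in the class $C^2_\eta$ of \cite{KKL19} for some $\eta>\frac{sp}{p-1}$. We only need two kinds of admissible functions: those with $\nabla\varphi(x_0)\neq0$, and $a+b|x-y|^k$ with $b\ne0$.

\begin{defi}\label{D2.1}
A function $u\in C(\Omega)\cap L^{p-1}_{sp}(\Rn)$ satisfies $\fp u\le F(x,u,\nabla u)$ in $\Omega$ if the following holds. Whenever $B_r(x_0)\subset\Omega$, $\varphi$ is admissible at $x_0$, $\varphi\ge u$ in $B_r(x_0)$ and $\varphi(x_0)=u(x_0)$, we have
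\[
\cI[B_r]\varphi(x_0)+\cI[B_r^c]u(x_0)\le F\big(x_0,u(x_0),\nabla\varphi(x_0)\big).
\]
The opposite inequality is defined with test functions from below. A solution satisfies both.
\end{defi}

We will often use the elementary inequality
\begin{equation}\label{alg}
|J_p(a)-J_p(b)|\le CM^{p-1-\tau}|a-b|^\tau\qquad\text{for }|a|,|b|\le M.
\end{equation}
The next lemma is a version of estimates in \cite[Section~3]{KKL19}.

\begin{lem}\label{L2.2}
\begin{itemize}
\item[(i)] Let $0<\rho\le r$, $\ell=|\nabla\varphi(x)|>0$ and $|D^2\varphi|\le N\ell/r$ in $B_\rho(x)$. Then
\[
|\cI[B_\rho]\varphi(x)|\le C(N)\,\ell^{p-1}r^{-1}\rho^{p-sp}.
\]
\item[(ii)] If $\varphi(x)=|x|^k$, then $|\cI[B_\rho]\varphi(x)|\le C$ for $|x|\le1$ and $\rho\le1$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Let $\xi=\nabla\varphi(x)$. The function $J_p(\xi\cdot z)$ is odd, so it may be added to the integrand. We have $|J_p(a+b)-J_p(a)|\le C(|a|+|b|)^{p-2}|b|$. Hence the new integrand is at most $C(\ell|z|)^{p-2}\ell|z|^2/r$ if $p\ge2$, and at most $C|\xi\cdot z|^{p-2}\ell|z|^2/r$ if $p<2$. Integrate in polar coordinates, using $p-2>-1$.

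(ii) By (i) with $r=|x|$, the region $|z|<\min\{\rho,|x|/2\}$ contributes at most $C|x|^{k(p-1)-sp}\le C$. In the remaining region $|\varphi(x+z)-\varphi(x)|\le C|z|^k$, and $k(p-1)>sp$.
\end{proof}

Three standard facts will be used throughout.

\emph{Pointwise values.} Suppose that $\varphi$ touches $u$ from above at $x_0$ in $B_r(x_0)$. By monotone convergence, the principal value $\fp u(x_0)$ exists in $(-\infty,\infty]$. The integrand of $\cI[B_r]u(x_0)$ dominates that of $\cI[B_r]\varphi(x_0)$. Letting $r\to0$ in Definition~\ref{D2.1} gives $\fp u(x_0)\le F(x_0,u(x_0),\nabla\varphi(x_0))$. The symmetric statements hold for contact from below.

\emph{Scaling.} If $u$ solves \eqref{main} and $B_r(x_0)\subset B_R$, then $(u(x_0+r\,\cdot)-c)/M$ solves an equation of the same type in $B_1$. The constants $\Lambda,\alpha$ are unchanged. The quantities $\kappa$, $f$ and $\theta|\nabla u|^m$ are all multiplied by $r^{sp}M^{1-p}$.

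\emph{Cutting off.} Let $0\le\chi\le1$ and $\chi=1$ in $B_{r_2}$. If $r_1<r_2$, replacing $u$ by $\chi u$ adds to the right-hand side of the equation in $B_{r_1}$ the continuous function
\[
x\mapsto\int_{|y|>r_2}\frac{J_p(u(x)-\chi(y)u(y))-J_p(u(x)-u(y))}{|x-y|^{n+sp}}\dd y .
\]
It is bounded by $C(\|u\|_{L^\infty(B_{r_1})}+\cT(u;0,1))^{p-1}$, where $C$ depends on $r_1,r_2$. If $u\in C^{0,a}(B_{r_1})$, then by \eqref{alg} it lies in $C^{0,a\tau}(B_{r_1})$, with norm controlled by $\|u\|_{C^{0,a}(B_{r_1})}$ and $\cT(u;0,1)$.

We begin with a weak Harnack inequality.

\begin{lem}\label{L2.3}
If $w\ge0$ and $\fp w\ge-\kappa$ in $B_{2r}(x_0)$, then
\[
\cT(w;x_0,r)\le C\Big(\inf_{B_r(x_0)}w+(\kappa r^{sp})^{\frac1{p-1}}+\cT(w_-;x_0,r)\Big).
\]
\end{lem}

\begin{proof}
Let $x_0=0$ and $r=1$. Take $y_0\in B_1$ and $t>w(y_0)$. The minimum of $w+2^kt|\cdot-y_0|^k$ over $\bar B_1(y_0)$ is attained at some $\bar x\in B_{1/2}(y_0)$, and $0\le w(\bar x)<t$. So $w$ is touched from below at $\bar x$, in $B_{1/2}(\bar x)$, by $\varphi=a-2^kt|\cdot-y_0|^k$, and $|\varphi|\le Ct$ there. By Lemma~\ref{L2.2}(ii),
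\[
\int_{B_{1/2}(\bar x)}\frac{J_p(w-w(\bar x))-J_p(\varphi-w(\bar x))}{|y-\bar x|^{n+sp}}\dd y+\int_{B^c_{1/2}(\bar x)}\frac{J_p(w-w(\bar x))}{|y-\bar x|^{n+sp}}\dd y\le\kappa+Ct^{p-1}.
\]
The first numerator is nonnegative, so we may replace its denominator by $1$. Both numerators are at least $cw_+^{p-1}-Cw_-^{p-1}-Ct^{p-1}$. Hence
\[
\cT(w_+;0,1)^{p-1}\le C\big(\kappa+t^{p-1}+\cT(w_-;0,1)^{p-1}\big).
\]
Let $t$ decrease to $\inf_{B_1}w$.
\end{proof}

The point of the next result is that its constant does not depend on $\lambda$.

\begin{prop}\label{P2.4}
Let $N=\frac n{p-1}$, $\kappa\ge0$ and $D=\cT(v;0,1)+\kappa^{\frac1{p-1}}$.
\begin{itemize}
\item[(i)] If $\fp v\le\kappa$ in $B_1$, then $v(x)\le CD(1-|x|)^{-N}$ in $B_1$.
\item[(ii)] If $\lambda\ge0$ and
\begin{equation}\label{two}
\lambda|v|^q|\nabla v|^m-\kappa\le\fp v\le\Lambda\lambda|v|^q|\nabla v|^m+\kappa\quad\text{in }B_1,
\end{equation}
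then $|v(x)|\le CD(1-|x|)^{-N}$ in $B_1$, with $C=C(n,s,p,q,m,\Lambda)$.
\end{itemize}
\end{prop}

\begin{proof}
In case (ii) the lower bound follows from (i) applied to $-v$. So we only prove upper bounds, and we set $\lambda=0$ in case (i). Working first in slightly smaller balls, we may assume $v\in C(\bar B_1)$.

Let $S=\max(1-|x|)^Nv(x)>0$ be attained at $x_0$. Put $d=1-|x_0|$ and
\[
w(x)=v(x_0+dx/2)/v(x_0).
\]
Then $w$ satisfies the same hypotheses with new values of $\lambda$ and $\kappa$, which we denote by the same letters. Since $1+|y|\le\frac4d(\frac d2+|y-x_0|)$, we have
\[
w(0)=1,\qquad w\le2^N\ \text{in }\bar B_1,\qquad \cT(w;0,1)+\kappa^{\frac1{p-1}}\le\eps:=CD/S .
\]
We assume that $\eps$ is small and reach a contradiction.

\emph{Step 1: contact from above.} The maximum of $w-2^{N+k}|x|^k$ over $\bar B_1$ is attained at some $x_1\in B_{1/2}$, and $1\le w(x_1)\le2^N$. Let $\varphi=a+2^{N+k}|x|^k$ be the corresponding test function. There is a fixed $r_0\le\frac18$ such that $\varphi\ge\frac34$ in $B_{r_0}(x_1)$. On the set $Z=\{w\le\frac12\}\cap B_{r_0}(x_1)$ we therefore have
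\[
J_p(w(x_1)-w)-J_p(w(x_1)-\varphi)\ge c.
\]
Also $\cI[B_{1/2}]\varphi(x_1)\ge-C$ by Lemma~\ref{L2.2}(ii), and $\cI[B^c_{1/2}]w(x_1)\ge-C$. Hence
\[
c\int_Z\frac{\dd y}{|y-x_1|^{n+sp}}\le C+\fp w(x_1)\le C(1+\lambda).
\]
Put $\rho=c_0(1+\lambda)^{-1/(sp)}$, with $c_0\le r_0$ small. Then
\[
|Z\cap B_\rho(x_1)|\le C(1+\lambda)\rho^{n+sp}\le\tfrac12|B_\rho|,
\]
and so
\begin{equation}\label{mass}
\cT(w_+;x_1,\rho)\ge c .
\end{equation}
If $\lambda\le1$, then $\rho\ge c$, and \eqref{mass} contradicts $\cT(w;0,1)\le\eps$. This proves (i), and we may now assume $\lambda>1$.

\emph{Step 2: contact from below.} By (i) applied to $-w$, we have $w\ge-C_1\eps$ in $B_{3/4}$. Let $t(r)=\min_{\bar B_r(x_1)}w$. Lemma~\ref{L2.3}, applied to $w+C_1\eps$, gives
\begin{equation}\label{tlow}
t(r)\ge c\,\cT(w_+;x_1,r)-C\eps\qquad\text{for }r\le\tfrac18 .
\end{equation}
By \eqref{mass}, $t(\rho)\ge4b$ for a fixed $b\in(0,\frac14)$. On the other hand, $\cT(w;0,1)\le\eps$ gives $t(r)\le C\eps r^{-N}$. So there is $r$ with
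\begin{equation}\label{rsmall}
t(r)=2b,\qquad \rho<r\le C\eps^{1/N}\le\tfrac1{32}.
\end{equation}
Using \eqref{tlow} again, we get $t(4r)\ge c$.

Consider $w+\frac br|x-x_1|$ on $\bar B_{1/4}(x_1)$. It is at most $3b$ somewhere in $\bar B_r(x_1)$. It is larger than $3b$ in $\bar B_\rho(x_1)$ and outside $B_{4r}(x_1)$. Its minimum is therefore attained at a point $x_2$ with
\[
\rho<|x_2-x_1|<4r,\qquad c\le w(x_2)\le1 .
\]
Apply Lemma~\ref{L2.2}(i) to the cone in $B_{\rho/2}(x_2)$. Since $r>\rho$,
\[
\fp w(x_2)\le C\Big(\frac br\Big)^{p-1}\rho^{-\sigma}+\int_{|z|>\rho/2}\big(1+w_-(x_2+z)\big)^{p-1}\dd\mu\le C\rho^{-sp}\le C\lambda .
\]
The first inequality in \eqref{two} now gives $\lambda c^q(b/r)^m\le C\lambda$. Thus $r\ge c$, which contradicts \eqref{rsmall} for small $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}(i)]
Rescaling only changes $\lambda$. So Proposition~\ref{P2.4} and Lemma~\ref{L2.3} give
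\begin{equation}\label{harn}
\sup_{B_{R/2}}u\le C\,\cT(u;0,R)\le C\,\cT(u;0,R/2)\le C\inf_{B_{R/2}}u .
\end{equation}
If \eqref{ineq} holds in $\Rn$, we let $R\to\infty$ and get $\sup u\le C\inf u$. If $\inf u=0$, we are done. Otherwise $u^q$ lies between two positive constants. Then $u-\inf u$ satisfies \eqref{ineq} with $q=0$ and other values of $\lambda,\Lambda$. Its infimum is zero, so it vanishes identically.
\end{proof}

\section{Proofs of Theorems~\ref{T1} and~\ref{T2}}\label{S3}

\subsection{General strategy}
We first prove an estimate that does not see the size of the Hamiltonian. Coercivity enters only in Section~\ref{S3.3}.

\begin{prop}\label{P3.1}
Given $\Lambda\ge1$ and $\alpha\in(0,1]$, there is $\eps_0=\eps_0(n,s,p,\Lambda,\alpha)>0$ with the following property. Let $G$ and $g$ be continuous, and let $v$ solve $\fp v+G(x,\nabla v)=g$ in $B_1$, with
\[
\|v\|_{L^\infty(B_1)}+\cT(v;0,1)+\|g\|_{L^\infty(B_1)}^{\frac1{p-1}}\le\eps_0 .
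\]
If $\sigma=0$, assume also that $[g]_{C^{0,\alpha}(B_1)}\le\Lambda$. Suppose that
\begin{equation}\label{star}
G(y,\zeta)-G(x,\xi)\le\Lambda\Big(|x-y|+\frac{|\xi-\zeta|}{|\xi|}\Big)^\alpha\big(1+G(x,\xi)_+\big)
\end{equation}
whenever $x,y\in B_1$, $v(x)>v(y)$, $|\xi|\ge\frac12$ and $|\xi-\zeta|\le\frac12|\xi|$. Then $|v(x)-v(y)|\le|x-y|^\gamma$ in $B_{1/4}$.
\end{prop}

The proof doubles the variables, first with a H\"older profile and then, if $\sigma\ge0$, with a Lipschitz profile. The two choices of a radius $\varrho$ and a concave profile $\omega$ are as follows.
\begin{itemize}
\item[(A)] $\varrho=1$ and $\omega(t)=t^{\gamma_1}$, where $\gamma_1=\gamma$ if $\sigma<0$ and $\gamma_1=\frac12$ if $\sigma\ge0$.
\item[(B)] $\sigma\ge0$, $\varrho=\frac12$, $\omega(t)=t-\frac14t^{1+\delta}$ for $t\le1$ and $\omega(t)=\frac34$ for $t\geq1$. The number $\delta\in(0,\frac14)$ is chosen later.
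\end{itemize}
We multiply $v$ by a cut-off function in $C_c^\infty(B_\varrho)$ that equals $1$ in $B_{7\varrho/8}$, and keep the notation. Now $v\in C_c(\Rn)$, $|v|\le\eps_0$, and the equation holds in $B_{3\varrho/4}$ with $|g|\le C\eps_0^{p-1}$. Let $\psi=2\eps_0\psi_0^2$, where $\psi_0$ is smooth, $0\le\psi_0\le1$, $\psi_0=0$ in $B_{\varrho/2}$ and $\psi_0=1$ outside $B_{5\varrho/8}$. It suffices to show that
\[
\Phi(x,y)=v(x)-v(y)-\omega(|x-y|)-\psi(x)\le0\quad\text{in }\Rn\times\Rn .
\]
Suppose not. Then $\Phi$ has a positive maximum at some $(\bar x,\bar y)$, with $\bar x\in B_{5\varrho/8}$. Write $a=\bar x-\bar y$ and $h=|a|$. We have $0<\omega(h)\le2\eps_0$, so $h\to0$ as $\eps_0\to0$. Set
\begin{gather*}
X(z)=v(\bar x+z)-v(\bar x),\qquad Y(z)=v(\bar y+z)-v(\bar y),\qquad P(z)=\psi(\bar x+z)-\psi(\bar x),\\
X_0(z)=\omega(|a+z|)-\omega(h),\qquad Y_0(z)=\omega(h)-\omega(|a-z|).
\end{gather*}
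The maximum property gives
\begin{equation}\label{XY}
X\le X_0+P,\qquad Y\ge Y_0,\qquad X-Y\le P\qquad\text{in }\Rn .
\end{equation}
Since $\omega$ is subadditive, $|X_0|,|Y_0|\le\omega(|z|)$. Also $|P|\le C\eps_0\min\{|z|,1\}\le\omega(|z|)$. The natural size of the diffusion at scale $h$ is
\[
E=\omega(h)^{p-1}h^{-sp}\ge c .
\]
We will contradict an upper bound for
\[
I:=\fp v(\bar x)-\fp v(\bar y)=\PV\int_{\Rn}\big(J_p(Y)-J_p(X)\big)\dd\mu .
\]

\subsection{Some key estimates}

\begin{lem}\label{L3.2}
For small $\eps_0$ and all $\eps\in(0,\frac14]$, we have
\begin{gather}
\PV\int_{B_{\eps h}}\big(J_p(Y)-J_p(X)\big)\dd\mu\ge-CE\eps^{p-sp},\label{near}\\
J_p(Y)-J_p(X)\ge-C\omega(|z|)^{p-1-\tau}(X-Y)_+^\tau\quad\text{for all }z,\label{far}\\
I\le CE\log\frac1h\cdot\Big(h+\frac{|\nabla\psi(\bar x)|}{\omega'(h)}\Big)^\alpha+|g(\bar x)-g(\bar y)|.\label{upper}
\end{gather}
\end{lem}

\begin{proof}
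The test functions $X_0+P$ and $Y_0$ have gradients
\[
\xi=\zeta+\nabla\psi(\bar x)\qquad\text{and}\qquad\zeta=\omega'(h)a/h
\]
at $z=0$. Both have length comparable to $\omega(h)/h$, and $|\xi|\ge\frac12$, $|\xi-\zeta|\le\frac12|\xi|$. Their Hessians are bounded by $C\omega(h)/h^2$ in $B_{h/4}$. Lemma~\ref{L2.2}(i) with $r=h$ gives
\[
\PV\int_{B_{\eps h}}J_p(X)\dd\mu\le CE\eps^{p-sp},\qquad \PV\int_{B_{\eps h}}J_p(Y)\dd\mu\ge-CE\eps^{p-sp},
\]
and \eqref{near} follows.

In \eqref{far} we may assume $X>Y$. Then \eqref{XY} gives $-\omega(|z|)\le Y<X\le2\omega(|z|)$, and we apply \eqref{alg}.

For \eqref{upper}, we first use the subsolution inequality alone. We have $X\le2\omega(|z|)$ and $|X|\le2$, and $\omega(t)^{p-1}t^{-sp}\le CE$ for $t\ge h/4$. Hence
\[
G(\bar x,\xi)\le g(\bar x)+\PV\int_{\Rn}J_p(X)\dd\mu\le C+CE+C\int_{h/4}^1\frac{\omega(t)^{p-1}}{t^{1+sp}}\dd t\le CE\log\frac1h .
\]
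The two viscosity inequalities together give
\[
I\le G(\bar y,\zeta)-G(\bar x,\xi)+g(\bar x)-g(\bar y).
\]
Since $v(\bar x)>v(\bar y)$, we conclude by \eqref{star}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P3.1}]
\textbf{Case (A).} At $z=a/2$,
\[
X_0=\big((3/2)^{\gamma_1}-1\big)h^{\gamma_1}<\big(1-2^{-\gamma_1}\big)h^{\gamma_1}=Y_0 .
\]
For $|z|\le h$ we have $|P|\le Ch=o(h^{\gamma_1})$. So \eqref{XY} gives $J_p(Y)-J_p(X)\ge ch^{\gamma_1(p-1)}$ in a ball $B_{ch}(a/2)$. This ball contributes at least $cE$ to $I$.

In the rest of $B_{\eps h}^c$ we use \eqref{far} with $X-Y\le C\eps_0\min\{|z|,1\}$. Since $\gamma_1<1$ and $\gamma_1(p-1)\le sp$, the contribution is at least $-C\eps_0^\tau\eps^{-sp}E$. With \eqref{near} and \eqref{upper}, and after division by $E$, we obtain
\[
c\le C\eps^{p-sp}+C\eps_0^\tau\eps^{-sp}+Ch^{\alpha(1-\gamma_1)}\log\frac1h+C\eps_0^{p-1}.
\]
This is false if we fix $\eps$ small and then take $\eps_0$ small. Thus $[v]_{C^{0,\gamma_1}(B_{1/2})}\le1$, which completes the proof when $\sigma<0$.

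\textbf{Case (B).} Here $E$ is comparable to $h^{-\sigma}$. By Case (A), the cut-off function $v$ satisfies $[v]_{C^{0,1/2}(\Rn)}\le C$. If $\sigma=0$, the modified $g$ is H\"older continuous with bounded norm.

From $\Phi(\bar x,\bar y)>0$ we get $\psi(\bar x)\le Ch^{1/2}$. Hence
\[
|\nabla\psi(\bar x)|\le Ch^{1/4},\qquad|P|\le C(h^{1/4}|z|+|z|^2).
\]
Also $|X-Y|\le Ch^{1/2}$. We use the bound on $P$ for $|z|\le h^{1/4}$ and this last bound otherwise. This gives
\[
X-Y\le Ch^{1/4}\min\{|z|,1\}.
\]
By \eqref{far}, any subset of $B^c_{\eps h}$ contributes at least $-CEh^{\tau/4}\eps^{-\sigma}\log\frac1{\eps h}$ to $I$.

At $z=a/2$,
\[
Y_0-X_0=\tfrac14\big((3/2)^{1+\delta}+(1/2)^{1+\delta}-2\big)h^{1+\delta},
\]
and the coefficient is positive. The functions $X_0,Y_0$ are $1$-Lipschitz, and $|P|\le Ch^{5/4}=o(h^{1+\delta})$ for $|z|\le h$. So in a ball of radius $c_\delta h^{1+\delta}$ about $a/2$, the numbers $Y_0$ and $X_0+P$ are comparable to $h$, and the first exceeds the second by at least $c_\delta h^{1+\delta}$. This ball contributes at least $c_\delta Eh^{(n+1)\delta}$ to $I$.

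Finally, $|g(\bar x)-g(\bar y)|\le CEh^{\sigma}$ if $\sigma>0$. If $\sigma=0$, this difference is bounded by a positive power of $h$. Collecting the estimates, we find $\alpha_1>0$, independent of $\delta$, such that
\[
c_\delta h^{(n+1)\delta}\le C\eps^{p-sp}+Ch^{\alpha_1}\eps^{-\sigma}\log\frac1{\eps h}.
\]
Choose $\eps^{p-sp}=h^{(n+2)\delta}$, and fix $\delta$ so that $(n+2)\delta(1+\frac\sigma{p-sp})<\alpha_1$. The right-hand side is then $O(h^{(n+2)\delta})$. This is a contradiction for small $\eps_0$.
\end{proof}

\begin{lem}\label{L3.3}
Under the assumptions of Theorem~\ref{T1},
\[
\|u\|_{L^\infty(B_{3R/4})}+R^\gamma[u]_{C^{0,\gamma}(B_{R/2})}\le C\Big(\cT(u;0,R)+(\kappa R^{sp})^{\frac1{p-1}}\Big).
\]
\end{lem}

\begin{proof}
The function $-u$ satisfies \eqref{two} in $B_R$, with $q=0$, $\lambda=\theta$ and $2\kappa$ in place of $\kappa$. Proposition~\ref{P2.4} gives the first bound.

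For $x_0\in B_{R/2}$, rescale $B_{R/4}(x_0)$ to $B_1$ and divide $u$ by a large multiple of the right-hand side. The new $\kappa$ is at most $1$, so (H1) gives $\theta|\xi|^m+\kappa\le2(1+H_+)$. By (H2), condition \eqref{star} holds with $2\Lambda$. Proposition~\ref{P3.1} now gives the second bound.
\end{proof}

\subsection{Proofs of Theorems~\ref{T1} and~\ref{T2}}\label{S3.3}
Let
\[
\ell(x)=\lim_{r\to0}[u]_{C^{0,1}(B_r(x))}\in[0,\infty].
\]
This function is upper semicontinuous.

\begin{proof}[Proof of Theorem~\ref{T1}]
By Lemma~\ref{L3.3} applied to $u-c$, and by scaling around each point of $B_{R/2}$, it suffices to show that $\theta\ell(0)^m\le C$ when
\begin{equation}\label{norm}
R=1,\qquad \kappa\le1,\qquad \|u\|_{L^\infty(B_1)}+\cT(u;0,1)\le1 .
\end{equation}

We start with two reductions for $\sigma\ge0$. By Lemma~\ref{L3.3}, $\ell\le C$ in $B_{1/2}$. We may assume $\ell(0)>0$. Let $x_0$ maximize $(\frac18-|x|)^{sp/m}\ell(x)$ over $\bar B_{1/8}$, and let $2d=\frac18-|x_0|$. Then
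\[
\ell\le2^{sp/m}\ell(x_0)\ \text{ in }B_d(x_0),\qquad\ell(0)^m\le Cd^{sp}\ell(x_0)^m.
\]
A fixed multiple of $u(x_0+d\,\cdot)$ again satisfies \eqref{norm}. So we may assume that
\begin{equation}\label{pick}
u\text{ is $L$-Lipschitz in }B_1,\qquad 0<L=2^{sp/m}\ell(0)\le C .
\end{equation}

Next, we claim that for $\delta,\rho\in(0,\frac14)$ at least one of the following holds:
\begin{gather}
\theta L^m\le C_\delta\Big(1+L^{p-1}\int_{\rho/2}^1t^{-\sigma-1}\dd t\Big),\label{alt1}\\
|u(x)-u(y)|\le L(\rho+\delta|x-y|)\quad\text{for all }x,y\in B_{1/8}.\label{alt2}
\end{gather}
Let $\phi(t)=\delta t+32(t-\frac14)_+^3$, so that $\phi(t)\ge t$ for $t\ge\frac12$. If \eqref{alt2} fails, then for some $y\in B_{1/8}$ the maximum of
\[
u(x)-u(y)-L\phi(|x-y|)
\]
over $\bar B_{3/4}(y)$ exceeds $L\rho$. By \eqref{pick}, it is attained at a point $\bar x$ with $\rho<|\bar x-y|<\frac12$. The gradient of the test function there has length at least $\delta L$. Hence
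\[
\theta(\delta L)^m\le2-\fp u(\bar x).
\]
We estimate the last term by Lemma~\ref{L2.2}(i) for $|z|<\rho/2$, by \eqref{pick} for $\rho/2<|z|<\frac14$, and by \eqref{norm} for $|z|>\frac14$. This gives \eqref{alt1}.

\medskip
\noindent\textbf{Case 1} ($\sigma>0$). Let $r=(\delta L)^{(p-1)/\sigma}$ and $\rho=\delta r$, with $\delta$ so small that $r<\frac18$. Then $L^{p-1}\rho^{-\sigma}$ depends only on $\delta$, so \eqref{alt1} gives $\theta L^m\le C_\delta$.

Suppose that \eqref{alt2} holds instead. Then $|u(x)-u(0)|\le\delta L(r+|x|)$ in $B_{1/8}$. Since $\sigma>0$ and $r^{sp/(p-1)}=\delta Lr$, it follows that
\[
\cT(u-u(0);0,r)\le C\delta Lr+Cr^{\frac{sp}{p-1}}\le C\delta Lr .
\]
Lemma~\ref{L3.3} in $B_r$ gives $\ell(0)\le C\delta L$, with $C$ independent of $\delta$. For a small fixed $\delta$, this contradicts \eqref{pick}.

\medskip
\noindent\textbf{Case 2} ($\sigma=0$). Let $\rho=\delta$. Again \eqref{alt1} gives the result. So assume \eqref{alt2}, which implies $|u-u(0)|\le2\delta L$ in $B_{1/8}$. Take $\chi\in C_c^\infty(B_{1/8})$ with $0\le\chi\le1$ and $\chi=1$ in $B_{1/16}$. Then $w=\chi(u-u(0))$ solves
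\[
\fp w+H(x,\nabla w)-\tilde f(x)=0\quad\text{in }B_{1/32},\qquad \|\tilde f\|_{C^{0,\alpha'}}\le C,\quad\alpha'=\min\{\alpha,\tau\}.
\]
We may assume $\theta(\delta L)^m\ge C_1$ for a large fixed $C_1$, since otherwise we are done. For $|\xi|\ge\delta L$ we then have
\[
H(x,\xi)-\tilde f(x)\ge\tfrac12\theta|\xi|^m\ge1.
\]
Together with (H2), this gives
\[
|(H(y,\zeta)-\tilde f(y))-(H(x,\xi)-\tilde f(x))|\le C\Big(|x-y|+\frac{|\xi-\zeta|}{|\xi|}\Big)^{\alpha'}\big(H(x,\xi)-\tilde f(x)\big)
\]
for such $\xi$ and for $|\xi-\zeta|\le|\xi|/2$.

Hence, for every $K\ge1$, the function $w(\cdot/32)/(K\delta L)$ solves an equation with $g=0$ that satisfies \eqref{star}, with constants independent of $K$ and $\delta$. Since $|w|\le2\delta L$, Proposition~\ref{P3.1} applies for a fixed $K$. It gives $\ell(0)\le32K\delta L$, which contradicts \eqref{pick} for small $\delta$.

\medskip
\noindent\textbf{Case 3} ($\sigma<0$). Now $\gamma(p-1)=sp$ and $\gamma<1$. We use Lemma~\ref{L3.3}, cut off, and rescale by fixed factors. In addition to \eqref{norm}, we may then assume $|u|\le1$ in $\Rn$ and $[u]_{C^{0,\gamma}(\Rn)}\le1$. Let
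\[
r=\min\Big\{\tfrac14,\ \theta^{\frac1{m(1-\gamma)}}\Big\},\qquad b(x)=\int_{|z|>r}J_p\big(u(x+z)-u(x)\big)\dd\mu .
\]
Then $\theta r^{m(\gamma-1)}\ge1$, with equality if $r<\frac14$.

We claim that $b\le C$ in $B_{1/2}$. This is clear if $r=\frac14$. Otherwise, take $x\in B_{1/2}$. The function $u+2r^{\gamma-k}|\cdot-x|^k$ attains its minimum over $\Rn$ at some $\bar y\in B_r(x)$. The gradient of the test function there has length at most $Cr^{\gamma-1}$, so the Hamiltonian is at most $C$. The supersolution inequality and the rescaled Lemma~\ref{L2.2}(ii) give
\[
-C\le\fp u(\bar y)\le Cr^{\gamma(p-1)-sp}-b(\bar y)=C-b(\bar y).
\]
By \eqref{alg},
\[
|b(x)-b(\bar y)|\le Cr^{\gamma\tau}\int_{|z|>r}|z|^{\gamma(p-1-\tau)}\dd\mu\le C.
\]
The claim follows.

Now let $y\in B_{1/4}$ and $K\ge1$. The function $u(x)-u(y)-Kr^{\gamma-1}|x-y|$ is nonpositive for $|x-y|\ge r$. Suppose it has a positive maximum, at $\bar x$. Then $\bar x\in B_{1/2}\setminus\{y\}$, and
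\[
u(\bar x+z)-u(\bar x)\le\min\{Kr^{\gamma-1}|z|,|z|^\gamma\}.
\]
The subsolution inequality gives
\[
K^m\le\theta(Kr^{\gamma-1})^m\le2+b(\bar x)+\int_{B_r}\min\{Kr^{\gamma-1}|z|,|z|^\gamma\}^{p-1}\dd\mu\le C(1+\log K).
\]
This is false for a large fixed $K$. Therefore $u$ is $Kr^{\gamma-1}$-Lipschitz in $B_{1/4}$.

If $r<\frac14$, this gives $\theta\ell(0)^m\le K^m$. If $r=\frac14$, then $u$ is $C$-Lipschitz in $B_{1/4}$, and $\sigma<0$ implies $|\fp u|\le C$ pointwise in $B_{1/8}$. Thus $u$ is a viscosity subsolution of $\theta|\nabla u|^m\le C$ in $B_{1/8}$, and again $\theta\ell(0)^m\le C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
The scaling $u\mapsto R^{\beta-1}u(R\,\cdot)$ preserves $\theta=1$. It multiplies $\nabla u$ and $\kappa^{1/m}$ by $R^\beta$.

(i) We may take $R=1$ and $u(0)=0$. Let $T$ be the integral in the statement, and put
\[
M=\kappa+\cT(u;0,1)^{p-1}<\infty,\qquad S=\sup_{B_{1/2}}|u|.
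\]
By Theorem~\ref{T1}, it suffices to prove $M\le C(1+\kappa+T)$. The same theorem gives $S\le CM^{1/m}$. Applying Lemma~\ref{L2.3} to $S-u$ in $B_{1/2}$, we get
\[
M\le C\big(\kappa+S^{p-1}+\cT(u_+;0,1)^{p-1}\big)\le C\Big(\kappa+T+M^{\frac{p-1}m}+\int_{B_\varrho}|u|^{p-1}\Big).
\]
Since $m>p-1$, we are done if the last integral is at most $CM^{(p-1)/m}$. For $\varrho=\frac12$ this follows from the bound on $S$.

Let $\varrho=1$. For $j\geq0$ and $e\in\mathbb S^{n-1}$, put $d_j=2^{-j}$ and
\[
g_j(e)=\|\nabla u\|_{L^\infty(B_{d_j/2}((1-d_j)e))}.
\]
We apply Theorem~\ref{T1} in $B_{d_j}((1-d_j)e)$ with $c=0$ and integrate in $e$. Since
\[
\int_{\mathbb S^{n-1}}\big(d_j+|y-(1-d_j)e|\big)^{-n-sp}\dd e\le Cd_j^{-1-sp}(1+|y|)^{-n-sp},
\]
we obtain $\int g_j^m\dd e\le Cd_j^{-1-sp}M$. For $1-d_j\le t\le1-d_{j+1}$ we have $|u(te)|\le\sum_{i\le j}d_ig_i(e)$. Therefore, by H\"older's inequality,
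\[
\int_{B_1}|u|^{p-1}\le C\sum_{j\ge0}d_j(j+1)^{p-1}\sum_{i\le j}\int(d_ig_i)^{p-1}\dd e\le CM^{\frac{p-1}m}\sum_{i\ge0}(i+1)^{p-1}d_i^{\,p-\frac{(p-1)(sp+1)}m}.
\]
The series converges under the stated condition on $m$.

(ii) By scaling, it suffices to bound $\ell(e)$ for $|e|=1$. Let $M=\kappa+\cT(u-u(e);0,1)^{p-1}$. Theorem~\ref{T1} in $B_{|x|}(x)$ gives
\[
\ell(x)^m\le CM\min\{1,|x|\}^{-n-sp}.
\]
The condition on $m$ allows us to fix $b>0$ with $\frac{n+sp}m-1\le b<\frac n{p-1}$. Integrating along the unit sphere and then along a ray, we get
\[
|u(y)-u(e)|\le CM^{1/m}(|y|+|y|^{-b}).
\]
Since $\sigma>0$ and $b(p-1)<n$, this implies $M\le\kappa+CM^{(p-1)/m}$. Hence $M\le C(1+\kappa)$.

(iii) Let $M=\cT(u-u(0);0,1)^{p-1}$. Theorem~\ref{T1} with $R=2(1+|x|)$ gives
\[
\ell(x)^m\le C(1+M)(1+|x|)^\nu.
\]
Hence $|u(y)-u(0)|\le C(1+M)^{1/m}(1+|y|)^{1+\nu/m}$. Since $(p-1)(1+\frac\nu m)<sp$, we get $M\le C(1+M)^{(p-1)/m}$, and so $M\le C$.
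\end{proof}

\section{Proofs of Theorems~\ref{T3} and~\ref{T4}(ii)--(iii)}\label{S4}

\begin{proof}[Proof of Theorems~\ref{T3} and~\ref{T4}(iii)]
If $\sigma>0$ and $H(\xi_0)=0$ with $\xi_0\ne0$, then $\xi_0\cdot x$ lies in the tail space and solves \eqref{entire}. This proves the necessity in Theorem~\ref{T3}. From now on, when $\sigma>0$, we assume that $H$ does not vanish outside the origin. By (H1) and the connectedness of $\Rn\setminus\{0\}$, it follows that $H\ge0$ and
\begin{equation}\label{pos}
H(\xi)\ge c_\eta\big(\theta|\xi|^m+\kappa\big)\quad\text{for }|\xi|\ge\eta/2,\qquad\text{for every }\eta>0.
\end{equation}

We treat both theorems together. By dominated convergence, $\cT(u;0,R)=o(R^{sp/(p-1)})$ as $R\to\infty$. In the setting of Theorem~\ref{T3},
\begin{equation}\label{glob}
[u]_{C^{0,\gamma}(\Rn)}<\infty.
\end{equation}
This follows by letting $R\to\infty$, in Lemma~\ref{L3.3} if $\sigma\le0$ and in Theorem~\ref{T1} if $\sigma>0$. In the setting of Theorem~\ref{T4}(iii), Proposition~\ref{P2.4}(i) gives
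\begin{equation}\label{sub}
\|u\|_{L^\infty(B_{2R})}\le C\,\cT(u;0,R).
\end{equation}

\emph{Step 1: $\cT(u;0,R)=o(R^\gamma)$.} Only the case $\sigma>0$ needs proof. By \eqref{glob} or \eqref{sub},
\[
M_R:=\sup_{B_{2R}}|u|=o(R^{sp/(p-1)}).
\]
Fix $\eta>0$, and suppose that $u-\eta|x|$ is not bounded above. Let
\[
\varphi_R(x)=\eta|x|+M_R|x/R|^k.
\]
Then $\varphi_R\to\eta|x|$ locally uniformly. So the maximum of $u-\varphi_R$ over $\bar B_{2R}$ tends to infinity. It is attained at a point $\bar x\in B_R$ with $u(\bar x)\to\infty$, and hence $|\bar x|\to\infty$.

For $|z|<|\bar x|/2$ we use Lemma~\ref{L2.2}(i) with $r=|\bar x|$. For $|\bar x|/2<|z|<R$ we use
\[
u(\bar x+z)-u(\bar x)\le\eta|z|+CM_R|z/R|^k.
\]
We obtain
\[
-\fp u(\bar x)\le C\eta^{p-1}|\bar x|^{-\sigma}+CR^{-sp}\big(M_R+\cT(u;0,R)\big)^{p-1}\to0 .
\]
But $|\nabla\varphi_R(\bar x)|\ge\eta$ and $u(\bar x)\geq1$. So the subsolution inequality bounds the left-hand side below by a positive constant, a contradiction.

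Thus $u_+=o(|x|)$. Since $\sigma>0$, we get $\cT(u_+;0,R)=o(R)$. As $\fp u\le0$, Lemma~\ref{L2.3} applies to $\sup_{B_{2R}}u_+-u$. It gives $\cT(u;0,R)=o(R)$.

\emph{Step 2.} Fix $\eta>0$, and let
\[
v_R(x)=\frac{u(Rx)}{\eta R^\gamma}.
\]
By Step~1, $\cT(v_R;0,1)\to0$. We also have $\|v_R\|_{L^\infty(B_1)}\to0$. This follows either from \eqref{sub} or from the equicontinuity given by \eqref{glob}.

The function $v_R$ solves $\fp v+G(x,\nabla v)=0$. We check that \eqref{star} holds with a constant that may depend on $\eta$, but not on $R$.
\begin{itemize}
\item In Theorem~\ref{T3} with $\sigma\le0$, we have $G(\xi)=\eta^{1-p}H(\eta R^{\gamma-1}\xi)$. Use (H2) and $\theta|\xi|^m+\kappa\le H(\xi)+2\kappa$.
\item In Theorem~\ref{T3} with $\sigma>0$, we have $G(\xi)=R^\sigma\eta^{1-p}H(\eta\xi)$. Use (H2) and \eqref{pos}.
\item In Theorem~\ref{T4}(iii), $G(x,\xi)$ is a positive multiple of $v_R(x)^q|\xi|^m$. Use $v_R(y)^q\le v_R(x)^q$.
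\end{itemize}
For large $R$, Proposition~\ref{P3.1} gives $|u(x)-u(y)|\le\eta|x-y|^\gamma$ in $B_{R/4}$. Let $R\to\infty$ and then $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}(ii)]
Fix $x_0\in\Omega$. If $u(x_0)=0$, then $u$ vanishes near $x_0$ by part~(i). Otherwise, let $v(x)=u(x_0+d(x_0)x/4)/u(x_0)$. It solves
\[
\fp v=\lambda v^q|\nabla v|^m\quad\text{in }B_4,\qquad\lambda=\big(d(x_0)/4\big)^{sp-m}u(x_0)^{q+m-p+1}.
\]
By \eqref{harn}, $c\le v\le K$ in $B_2$ and $\cT(v;0,1)\le C$, where $K$ is a fixed constant.

We claim that $v$ is H\"older continuous in $B_1$, uniformly in $\lambda$. Fix $y\in B_1$, and let $r_j=\delta^j$ with $\delta\le\frac14$. We show by induction that
\[
\osc_{B_{r_j}(y)}v\le Kr_j^\alpha
\]
for a small $\alpha\le\frac{sp}{2(p-1)}$. This holds for $j=0$. Assume it up to $j$, and let $w=v-\inf_{B_{r_j}(y)}v$. In $B_2$, the function $w$ satisfies \eqref{two} with $q=\kappa=0$ and a fixed $\Lambda$. Proposition~\ref{P2.4} and Lemma~\ref{L2.3} give
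\[
\sup_{B_{r_{j+1}}(y)}w\le C_1\Big(\inf_{B_{r_{j+1}}(y)}w+\cT(w_-;y,2r_{j+1})\Big),\qquad C_1\ge1 .
\]
The function $w_-$ vanishes in $B_{r_j}(y)$. Elsewhere $w_-(y+z)\le K(|z|/\delta)^\alpha$, by the induction hypothesis and $v\ge0$. So the last term in the bracket is at most $C_2\delta^{\frac{sp}{2(p-1)}}Kr_j^\alpha$, and
\[
\osc_{B_{r_{j+1}}(y)}v\le\Big(1-\frac1{C_1}+C_2\delta^{\frac{sp}{2(p-1)}}\Big)Kr_j^\alpha .
\]
Fix $\delta$ so that the factor in parentheses is at most $1-\frac1{2C_1}$. Then fix $\alpha$ so that this number is at most $\delta^\alpha$. This proves the claim.

Consequently, $H(x,\xi)=\lambda v(x)^q|\xi|^m$ satisfies (H1)--(H2) in $B_1$, with $\kappa=0$, $\theta=c^q\lambda$ and fixed $\Lambda,\alpha$. The function $-v$ solves \eqref{main} with this $H$ and $f=0$. Theorem~\ref{T1} gives
\[
\lambda\|\nabla v\|^m_{L^\infty(B_{1/2})}\le C.
\]
If $\sigma\ge0$, Lemma~\ref{L3.3} also gives $\|\nabla v\|_{L^\infty(B_{1/2})}\le C$. In the original variables, these are the two asserted estimates.
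\end{proof}

\end{document}
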